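# The module structure of local cohomology for all invariant determinantal and Pfaffian thickenings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the coordinate ring of the generic or the skew-symmetric complex matrices. For every GL-invariant ideal $I$ and every $i$, we determine $H^i_{\mathfrak m}(S/I)$ as an $S$-module, functorially in $I$, and compute its annihilator and socle. This covers all ordinary and symbolic powers of ideals of minors and Pfaffians of any size. Earlier results of Simper and of Li–Perlman treat powers of maximal minors and of sub-maximal Pfaffians.

## 1. Introduction

### 1.1. Setting

We treat two cases together.

| case | $S$ | $\mathrm{GL}$ | $e$ | $b$ |
|---|---|---|---|---|
| generic, $m\ge n$ | $\operatorname{Sym}(\mathbb C^m\otimes\mathbb C^n)$ | $\mathrm{GL}_m\times \mathrm{GL}_n$ | $1$ | $m-n$ |
| skew, $m\in\{2n,2n+1\}$ | $\operatorname{Sym}(\bigwedge^2\mathbb C^m)$ | $\mathrm{GL}_m$ | $2$ | $2(m-2n)$ |

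Put $c=e(n-1)+b+1$, so that $N=\dim S=nc$. For $1\le r\le n$, let $I_r$ be the ideal of $r\times r$ minors, respectively of $2r\times 2r$ Pfaffians. Thus $\mathfrak m=I_1$, and $I_{s+1}$ has height $h_s=(n-s)(c-es)$.

We have $S=\bigoplus_y S_y$, where $y$ runs over partitions with at most $n$ parts. Here $S_y$ is $\mathbb S_y\mathbb C^m\otimes\mathbb S_y\mathbb C^n$, respectively $\mathbb S_{(y_1,y_1,\dots,y_n,y_n)}\mathbb C^m$. Sequences are ordered componentwise. By [DEP, AD],
$$S\cdot S_y=\bigoplus_{z\ge y}S_z. \tag{1.1}$$
So invariant ideals correspond to upward closed sets of partitions.

Put $T_{r,u}=\bigoplus_{y_r\ge u}S_y$. For $u\geq 1$ this ideal is generated by the orbit of the $u$-th power of a generating minor or Pfaffian of $I_r$. Hence the $T_{r,u}$ are cofinal with the powers of $I_r$.

By local duality, $H^{N-j}_{\mathfrak m}(S/I)$ is the graded Matlis dual of
$$E^j(I):=\operatorname{Ext}^j_S(S/I,S),$$
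the dual being taken into $H^N_{\mathfrak m}(S)$. Each of these modules therefore determines the other. Throughout, $j\ge1$. All isomorphisms are equivariant, and so preserve degrees.

### 1.2. Previous results

In the generic case with $m>n$, Simper [Si] proved
$$H^{n^2-1}_{\mathfrak m}(S/I_n^t)\cong S/T_{1,\,t-n+1}. \tag{1.2}$$
Li and Perlman [LP] then determined the $S$-module $E^j(I_n^t)$ for all $j$ when $b>0$, that is, for maximal minors and sub-maximal Pfaffians. In both papers the Ext module is multiplicity-free and embeds in a simple module over the Weyl algebra $\mathcal D$. To my knowledge, these are the strongest previous results on the module structure.

For arbitrary invariant $I$, Raicu [R2] (generic case, building on [RWW, RW]) and Perlman [P1] (skew case) computed $E^j(I)$ as a *representation*. Both point out that their decompositions need not be $S$-linear. Kim, Perlman and Raychaudhury [KPR] recently used [R2] to compare the images of $E^j(I_r^t)$ and $E^j(I_r^{(t)})$ in $H^j_{I_r}(S)$. In general, however, $E^j(I)$ has multiplicities and does not embed in $H^j_I(S)$.

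### 1.3. New results

An *extended partition* is a weakly decreasing $x\in(\mathbb Z_{\ge0}\cup\{\infty\})^n$. Write $x\in I$ if $S_y\subseteq I$ for some partition $y\le x$.

Let $R=\{\rho_1<\dots<\rho_k\}\subseteq\{1,\dots,n\}$ and $l=n-k$. Define $y^R$ by
$$y^R_1=\dots=y^R_l=\infty,\qquad y^R_{l+i}=y_{\rho_i}+e(l+i-\rho_i)\quad(1\le i\le k).$$
In words, we slide the rows of $y$ indexed by $R$ to the bottom, adding $e$ boxes for each step down. The map $y\mapsto y^R$ preserves order, so
$$I[R]:=\bigoplus_{y:\ y^R\in I}S_y$$
is an invariant ideal.

Call $R$ *admissible* if it is nonempty and, when $b=0$, contains $n$. For such $R$ put
$$s=s(R)=\min R-1,\qquad R^-=R\setminus\{\min R\},\qquad j(R)=b(n-s)+\sum_{\rho\in R}\bigl(2e(\rho-s-1)+1\bigr).$$
Note that $I[R]\subseteq I[R^-]$. Finally, let $B_s=H^{h_s}_{I_{s+1}}(S)$.

**Theorem A.** *Let $I$ be any invariant ideal. Below, $R$ runs over the admissible sets with $j(R)=j$.*

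1. *There is an isomorphism of equivariant $S$-modules, natural with respect to inclusions of invariant ideals,*
$$\operatorname{Ext}^j_S(S/I,S)\;\cong\;\bigoplus_R\ \frac{0:_{B_{s(R)}}I[R]}{0:_{B_{s(R)}}I[R^-]}.$$
2. *The annihilator of $H^{N-j}_{\mathfrak m}(S/I)$ is $\bigcap_R\bigl(I[R]:I[R^-]\bigr)$.*
3. *The summand indexed by $R$ is nonzero exactly when $I[R]\neq I[R^-]$, and then its only associated prime is $I_{\min R}$. If $1\in R$, the corresponding summand of $H^{N-j}_{\mathfrak m}(S/I)$ is $I[R^-]/I[R]$.*

For primary ideals, such as symbolic powers, every local cohomology module is a sum of *top* local cohomology modules of other thickenings.

**Theorem B.** *Let $I$ be an $I_r$-primary invariant ideal. Let $R$ run over the admissible sets with $|R|=n-r+1$ and $j(R)=j$. Then each $I[R]$ is $I_{\min R}$-primary or equal to $S$, and*
$$H^{N-j}_{\mathfrak m}(S/I)\cong\bigoplus_R H_{\mathfrak m}^{N-h_{s(R)}}\bigl(S/I[R]\bigr),\qquad \operatorname{Ann}H^{N-j}_{\mathfrak m}(S/I)=\bigcap_R I[R].$$
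*If $b>0$ or $r<n$, then $H_{\mathfrak m}^{(r-1)(er+1)}(S/I)\cong S/I[\{1,r+1,\dots,n\}]$. In particular,*
$$H_{\mathfrak m}^{(r-1)(er+1)}\bigl(S/I_r^{(t)}\bigr)\cong S\big/\bigl(S_y:\ y_1+y_{r+1}+\dots+y_n\ge t-e(r-1)\bigr). \tag{1.3}$$

Simper's theorem (1.2) is the case $e=1$, $r=n$ of (1.3).

For an example with multiplicities, take a generic $6\times5$ matrix. The three-element sets with $j(R)=18$ are $\{1,2,5\}$ and $\{1,3,4\}$, so
$$H^{12}_{\mathfrak m}\bigl(S/I_3^{(t)}\bigr)\cong \frac{S}{(S_y: y_1+y_2+y_5\ge t-4)}\oplus\frac{S}{(S_y: y_1+y_3+y_4\ge t-4)}.$$

Theorem C in §5 gives all socles. It answers a question of W. Zhang on socle degrees for every invariant ideal, extending [LP]. Theorem D in §6 determines $\operatorname{Ext}^j_S(I/J,S)$ for all invariant $I\supseteq J$.

The inputs are the representation-theoretic results of [R2, P1] and the known structure of $H^j_{I_r}(S)$. The new step, in §3, is to isolate each irreducible constituent of $E^j(I)$ with a test ideal. This gives a canonical splitting, which we show is $S$-linear. We then identify the pieces by mapping to local cohomology, as is done for maximal minors in [Si, LP].

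## 2. Notation and known results

### 2.1. The modules $M_s$

For $0\le s<n$, let $\Lambda_s$ be the set of weakly decreasing $\lambda\in\mathbb Z^n$ such that
$$\lambda_{s+1}\le es-c,\qquad\text{and also}\quad \lambda_s\ge e(s-n)\ \text{ if } b>0\text{ and }s>0.$$
If $b=0$, then $\Lambda_0\subsetneq\dots\subsetneq\Lambda_{n-1}$. If $b>0$, the sets are disjoint, because
$$\mu_{s+1}\ge e(s+1-n)\ge\lambda_{s+1}+b+1\qquad(\lambda\in\Lambda_s,\ \mu\in\Lambda_{s'},\ s<s'). \tag{2.1}$$

For $\lambda\in\Lambda_s$ define an irreducible representation $W_\lambda$, of degree $|\lambda|=\sum\lambda_i$, as follows.

- In the generic case, $W_\lambda=\mathbb S_{(\lambda_1,\dots,\lambda_s,(s-n)^{b},\lambda_{s+1}+b,\dots,\lambda_n+b)}\mathbb C^m\otimes\mathbb S_\lambda\mathbb C^n$.
- In the skew case with $m=2n$, $W_\lambda=\mathbb S_{(\lambda_1,\lambda_1,\dots,\lambda_n,\lambda_n)}\mathbb C^m$.
- In the skew case with $m=2n+1$, $W_\lambda=\mathbb S_{(\lambda_1,\lambda_1,\dots,\lambda_s,\lambda_s,\,2(s-n),\,\lambda_{s+1}+1,\lambda_{s+1}+1,\dots,\lambda_n+1,\lambda_n+1)}\mathbb C^m$.

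Exponents in sequences denote repeated entries. We write $V_\lambda$ for the $W_\lambda$-isotypic part of a representation $V$.

If $b>0$, let $M_s=H_{I_n}^{b(n-s)+1}(S)$, a simple $\mathcal D$-module. If $b=0$, let $f$ be the determinant or Pfaffian and put $M_s=S_f/\mathcal Df^{-e(n-1-s)}$. We use the following two facts.

**(F1)** *We have $M_s=\bigoplus_{\lambda\in\Lambda_s}W_\lambda$, and in $M_s$ we have $S\cdot W_\lambda=\bigoplus_{\mu\in\Lambda_s,\ \mu\ge\lambda}W_\mu$.*

The decomposition is in [RWW, R1]. For $b>0$ the second statement is [LP, Theorem 1.6]. For $b=0$ it follows from (1.1), by multiplying by a power of $f$ in $S_f$.

**(F2)** *Each $H^j_{I_r}(S)$ is a finite direct sum of copies of $M_0,\dots,M_{n-1}$.*

For $b>0$ this follows from the semisimplicity of the category of equivariant $\mathcal D$-modules; see [LW] and the introductions of [LR, P2]. For $b=0$ it is proved in [LR, Theorem 1.6] and [P2].

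By (F1), an upward closed subset $U\subseteq\Lambda_s$ defines a submodule $M_s[U]=\bigoplus_{\lambda\in U}W_\lambda$.

### 2.2. Labels

For $P=\{p_1<\dots<p_k\}\subseteq\{1,\dots,n\}$ put $d(P)=\sum_{p\in P}(2e(n-p)+1)$. Define $x(\lambda,P)$ to have its first $n-k$ entries equal to $\infty$, and
$$x(\lambda,P)_{n+1-i}=e(p_i-i)-c-\lambda_{p_i}\qquad(1\le i\le k).$$
This is an extended partition when $\lambda\in\Lambda_s$ and $P\subseteq\{s+1,\dots,n\}$.

A *label* is a pair $\alpha=(s,P)$ with $n\in P\subseteq\{s+1,\dots,n\}$, where we require $p_1=s+1$ if $b=0$. Its *degree* is $j(\alpha)=b(n-s)+d(P)$. The rule
$$R=\{n+1+s-p:\ p\in P\} \tag{2.2}$$
is a bijection from labels to admissible sets, with $s(R)=s$ and $j(R)=j(\alpha)$.

Put $P^-=P\setminus\{n\}$ and
$$U_\alpha(I)=\{\lambda\in\Lambda_s: x(\lambda,P)\notin I\},\qquad U^-_\alpha(I)=\{\lambda\in\Lambda_s: x(\lambda,P^-)\notin I\}.$$
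Both sets are upward closed in $\Lambda_s$. The sequence $x(\lambda,P^-)$ is obtained from $x(\lambda,P)$ by replacing its first finite entry with $\infty$, so $U_\alpha^-(I)\subseteq U_\alpha(I)$. Set
$$\Lambda_\alpha(I)=U_\alpha(I)\setminus U^-_\alpha(I).$$

### 2.3. The theorems of Raicu and Perlman

**(F3)** *For invariant ideals $I\supseteq J$, the image of $E^j(I)\to E^j(J)$ is isomorphic, as a representation, to*
$$\bigoplus_{j(\alpha)=j}\ \bigoplus_{\lambda\in\Lambda_\alpha(I)\cap\Lambda_\alpha(J)}W_\lambda .$$
*Taking $J=I$ gives the decomposition of $E^j(I)$.*

This is trivial if one of the ideals is $0$ or $S$. Otherwise it restates published results, as we now check.

Those papers use modules $J_{z,l}$, where $0\le l<n$ and $z$ is a partition with $z_1=\dots=z_{l+1}$. Suppose $I$ is generated by the $S_x$ with $x\in\mathcal X$. By definition [R2, Definition 3.1], $(z,l)\in\mathcal Z(I)$ if

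- some $x\in\mathcal X$ has $x_{l+2}\le z_1$ and $\min(x_i,z_1)\le z_i$ for all $i$, and
- every such $x$ has $x_{l+1}>z_1$.

The first condition on $x$ says that $x_i\le z_i$ for $i\ge l+2$. So $(z,l)\in\mathcal Z(I)$ means
$$(\infty^{l+1},z_{l+2},\dots,z_n)\in I\quad\text{and}\quad(\infty^{l},z_{l+1},\dots,z_n)\notin I.$$
By [R2, Main Theorem] and [P1, Theorem F], the image in (F3) is, as a representation, the sum of the $\operatorname{Ext}^j_S(J_{z,l},S)$ over $\mathcal Z(I)\cap\mathcal Z(J)$.

Put $k=n-l$. It remains to see that $\operatorname{Ext}^j_S(J_{z,l},S)$ has one summand $W_\lambda$ for each label $(s,P)$ of degree $j$ and each $\lambda\in\Lambda_s$ satisfying
$$x(\lambda,P)=(\infty^l,z_{l+1},\dots,z_n). \tag{2.3}$$

*Generic case.* By [RW, Theorem 3.3], in the form given by [R2, Theorem 2.5] and its proof, the summands $W_\lambda$ are indexed by integers $0\le s\le t_1\le\dots\le t_k=l$ and dominant weights $\lambda$ with
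$$j=mn-l^2-s(m-n)-2\textstyle\sum t_i,\qquad \lambda_{t_i+i}=t_i-z_{n+1-i}-m,\qquad \lambda_s\ge s-n,\qquad\lambda_{s+1}\le s-m.$$
Put $p_i=t_i+i$. The equations for $\lambda$ become (2.3). Since $n^2-l^2=\sum_{i=1}^k(2(n-i)+1)$, we get $j=b(n-s)+d(P)$. When $m=n$, the sets cut out by the last two inequalities for $s=0,\dots,p_1-1$ partition $\Lambda_{p_1-1}$, and we have grouped them under one label.

*Skew case.* By [P1, Theorem 3.3], the summands are the $(\mathbb S_\nu\mathbb C^m)^*$ indexed by integers $l=t_1\ge\dots\ge t_{m-2l}\ge0$ with $t_{2i-1}=t_{2i}$, and dominant weights $\nu$ with
$$j=\tbinom m2-\tbinom{2l}2-2\textstyle\sum t_i,\qquad \nu_{2l+i-2t_i}=z_{l+\lceil i/2\rceil}+m-1-2t_i\qquad(z_{n+1}:=0).$$
In addition, the entries of $\nu$ agree in consecutive pairs, after omitting $\nu_{m-2t_{m-2l}}$ if $m$ is odd. The further inequalities on $t$ listed there follow from the dominance of $\nu$.

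Put $s=t_{m-2l}$ and $p_i=i+t_{2(k+1-i)}$. The conditions then say that $(\mathbb S_\nu\mathbb C^m)^*=W_\lambda$ for some $\lambda\in\Lambda_s$ satisfying (2.3). Since $\binom{2n}2-\binom{2l}2=\sum_{i=1}^k(4(n-i)+1)$, we again get $j=b(n-s)+d(P)$.

## 3. A canonical splitting

Let $\lambda\in\Lambda_s$ and $\mu\in\Lambda_{s'}$. Say that $\mu$ is *near* $\lambda$ if $W_\mu$ occurs in $W_\lambda\oplus(S_{(1)}\otimes W_\lambda)$, where $S_{(1)}$ is the space of linear forms. Let $\epsilon_q$ be the $q$-th unit vector.

**Lemma 1.** *If $\mu$ is near $\lambda$, then $\mu=\lambda$ or $\mu=\lambda+\epsilon_q$ for some $q$. If moreover $b>0$, then $s'=s$.*

*Proof.* In the generic case, apply Pieri's rule to the $\mathrm{GL}_n$-factor, and use (2.1) when $b>0$.

In the skew case, Pieri's rule shows that the highest weight of $W_\mu$ minus that of $W_\lambda$ has entries in $\{0,1\}$, with at most two ones. For even $m$ this proves the claim. For odd $m$, entry $2s'+1$ of the difference is at least $2$ if $s'>s$, and at most $-2$ if $s'<s$. So $s'=s$, and the claim follows. ∎

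In particular, distinct $\lambda$ give non-isomorphic $W_\lambda$.

For subsets $P,P'$ of $\{1,\dots,n\}$, write $P'\preceq P$ if $|P'|\ge|P|$ and $p_i'\le p_i$ for $i\le|P|$. The function $2e(n-p)+1$ is positive and strictly decreasing in $p$. Hence
$$P'\preceq P\ \Longrightarrow\ P'=P\ \text{ or }\ d(P')>d(P). \tag{3.1}$$

**Lemma 2.** *If $\mu$ is near $\lambda$ and $x(\mu,P')\le x(\lambda,P)$, then $P'\preceq P$.*

*Proof.* Counting infinite entries gives $|P'|\ge|P|$. Fix $i\le |P|$, and write $p=p_i$ and $p'=p_i'$. Comparing the entries in position $n+1-i$ gives
$$e(p'-p)\le\mu_{p'}-\lambda_p.$$
Suppose $p'>p$. By Lemma 1, $\mu$ and $\lambda$ agree in at least one of the positions $p,p'$. So either $\mu_{p'}=\lambda_{p'}\le\lambda_p$ or $\mu_{p'}\le\mu_p=\lambda_p$. Both contradict the displayed inequality. ∎

For an extended partition $a$, define the *test ideal* $K(a)=\bigoplus_{y\not\le a}S_y$. From the definitions,
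$$I\subseteq K(a)\iff a\notin I,\qquad\qquad x\notin K(a)\iff x\le a. \tag{3.2}$$
Also, $x\in I+J$ if and only if $x\in I$ or $x\in J$. Likewise, $x\in I\cap J$ if and only if $x\in I$ and $x\in J$, as one sees by taking the maximum of two partitions below $x$.

For a label $\alpha=(s,P)$ and $\lambda\in\Lambda_s$, put
$$K_{\alpha,\lambda}=K(x(\lambda,P))\ \supseteq\ K^-_{\alpha,\lambda}=K(x(\lambda,P^-)).$$
By (3.2), $\lambda\in\Lambda_\alpha(K_{\alpha,\lambda})$ and $\lambda\notin\Lambda_\alpha(K^-_{\alpha,\lambda})$.

**Lemma 3.** *Let $\mu$ be near $\lambda$. Let $\beta$ be a label such that $\mu\in\Lambda_\beta(K_{\alpha,\lambda})$ or $\mu\in\Lambda_\beta(K^-_{\alpha,\lambda})$. Then $\beta=\alpha$ or $j(\beta)>j(\alpha)$.*

*Proof.* Write $\beta=(s',P')$. By (3.2) and Lemma 2, either $P'\preceq P$ or $P'\preceq P^-$. In the second case $|P'|>|P^-|$, since $n\in P'$ and $n\notin P^-$. So $P'\preceq P$ in both cases.

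If $b>0$, then $s'=s$ by Lemma 1. If $b=0$, a label is determined by its set. Either way, $j(\beta)-j(\alpha)=d(P')-d(P)$, and $P'=P$ implies $\beta=\alpha$. Now apply (3.1). ∎

Let $j=j(\alpha)$. Lemma 3 and (F3) show that $E^j(K_{\alpha,\lambda})_\lambda$ is a single copy of $W_\lambda$. If $\lambda\in U_\alpha(I)$, then $I\subseteq K_{\alpha,\lambda}$, and we define
$$L_{\alpha,\lambda}(I)=\operatorname{im}\bigl(E^j(K_{\alpha,\lambda})_\lambda\to E^j(I)\bigr).$$
These subspaces have two properties.

- **(a)** $L_{\alpha,\lambda}(I)\cong W_\lambda$ if $\lambda\in\Lambda_\alpha(I)$, and $L_{\alpha,\lambda}(I)=0$ otherwise. This follows from (F3) and Lemma 3.
- **(b)** If $I\supseteq J$, then $L_{\alpha,\lambda}(I)$ maps onto $L_{\alpha,\lambda}(J)$. This is the functoriality of Ext.

Put $E_\alpha(I)=\bigoplus_{\lambda\in\Lambda_\alpha(I)}L_{\alpha,\lambda}(I)$.

**Proposition 4.** *Each $E_\alpha(I)$ is an $S$-submodule, and $E^j(I)=\bigoplus_{j(\alpha)=j}E_\alpha(I)$. For $I\supseteq J$, the natural map sends $E_\alpha(I)$ into $E_\alpha(J)$, and is nonzero on $L_{\alpha,\lambda}(I)$ exactly when $\lambda\in\Lambda_\alpha(I)\cap\Lambda_\alpha(J)$.*

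*Proof.* The last assertion follows from (a) and (b).

*The direct sum.* Fix $\lambda$, and let $\mathcal A$ be the set of labels $\beta=(s_\beta,P_\beta)$ of degree $j$ with $\lambda\in\Lambda_\beta(I)$. By (F3), $W_\lambda$ has multiplicity $|\mathcal A|$ in $E^j(I)$. So it suffices to show that the subspaces $L_{\beta,\lambda}(I)$, $\beta\in\mathcal A$, are independent.

If $b>0$, all the $s_\beta$ are equal. If $b=0$, then $P_\beta$ determines $\beta$. In both cases the sets $P_\beta^-$ are distinct and have the same value of $d$. By Lemma 2 and (3.1), the extended partitions $x(\lambda,P_\beta^-)$ are pairwise incomparable.

Fix $\alpha\in\mathcal A$ and put
$$J=I\cap\bigcap_{\beta\in\mathcal A\setminus\{\alpha\}}K^-_{\beta,\lambda}.$$
Incomparability and (3.2) give $x(\lambda,P_\alpha^-)\in J$, so $\lambda\in\Lambda_\alpha(J)$. For $\beta\ne\alpha$ we have $x(\lambda,P^-_\beta)\notin J$, so $\lambda\notin\Lambda_\beta(J)$. Thus $E^j(I)\to E^j(J)$ is injective on $L_{\alpha,\lambda}(I)$ and kills every other $L_{\beta,\lambda}(I)$. Since $\alpha$ was arbitrary, the subspaces are independent.

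*Stability under $S$.* Let $\lambda\in\Lambda_\alpha(I)$ and $K=K_{\alpha,\lambda}$. The space $S_{(1)}\cdot E^j(K)_\lambda$ lies in the sum of the $E^j(K)_\mu$ with $\mu$ near $\lambda$. By Lemma 3 and the decomposition just proved, all of these lie in $E_\alpha(K)$. Applying the $S$-linear map $E^j(K)\to E^j(I)$ gives $S_{(1)}\cdot L_{\alpha,\lambda}(I)\subseteq E_\alpha(I)$. ∎

## 4. Identifying the summands

**Proposition 5.** *For $\alpha=(s,P)$ there is an isomorphism of $S$-modules*
$$E_\alpha(I)\cong M_s[U_\alpha(I)]\big/M_s[U_\alpha^-(I)],$$
*natural in $I$.*

*Proof.* Let $j=j(\alpha)$, $l=n-|P|$ and $T_u=T_{l+1,u}$. We always have $x(\lambda,P^-)\in T_u$. Therefore
$$\Lambda_\alpha(I+T_u)=\{\lambda\in U_\alpha(I): x(\lambda,P)_{l+1}<u\}. \tag{4.1}$$

By Proposition 4, $H_\alpha=\varinjlim_u E_\alpha(T_u)$ is an equivariant $S$-module direct summand of $\varinjlim_uE^j(T_u)=H^j_{I_{l+1}}(S)$. By (4.1) with $I=0$, the transition maps defining $H_\alpha$ are injective, and $H_\alpha$ has the same character as $M_s$.

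We claim that $H_\alpha\cong M_s$. An equivariant $S$-linear endomorphism of $M_{s'}$ acts by a scalar on each $W_\lambda$. Any two elements of $\Lambda_{s'}$ have an upper bound in $\Lambda_{s'}$, so (F1) forces these scalars to agree. Thus each $M_{s'}$ has endomorphism ring $\mathbb C$.

By (F2) and the Krull–Schmidt theorem, $H_\alpha$ is a direct sum of modules $M_{s'}$. Their characters are linearly independent, because the sets $\Lambda_{s'}$ are disjoint or strictly nested. This proves the claim. We fix one isomorphism $H_\alpha\cong M_s$.

By (4.1) and Proposition 4, the maps $E_\alpha(I+T_u)\to E_\alpha(T_u)\to H_\alpha$ are injective, and they identify
$$\varinjlim_uE_\alpha(I+T_u)=M_s[U_\alpha(I)]. \tag{4.2}$$
The maps $E_\alpha(I+T_u)\to E_\alpha(I)$ therefore induce an $S$-linear map $M_s[U_\alpha(I)]\to E_\alpha(I)$, natural in $I$. By Proposition 4, it is nonzero on $W_\lambda$ exactly when $\lambda\in\Lambda_\alpha(I)$. So it is surjective with kernel $M_s[U^-_\alpha(I)]$. ∎

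We now express these submodules in terms of ideals. The $I_{s+1}$-torsion part of the minimal injective resolution of $S$ starts in cohomological degree $h_s$, with the injective hull of $S/I_{s+1}$. Hence $\operatorname{Ass}B_s=\{I_{s+1}\}$. For the same reason, if $\mathfrak b$ contains a power of $I_{s+1}$, the natural map to $B_s$ gives an isomorphism
$$E^{h_s}(\mathfrak b)\cong 0:_{B_s}\mathfrak b. \tag{4.3}$$

Let $\sigma$ be the label $(s,P_s)$, where $P_s=\{s+1,\dots,n\}$. Its degree is $h_s$. For $\lambda\in\Lambda_s$ we have
$$x(\lambda,P_s)=(\infty^s,\ es-c-\lambda_n,\ \dots,\ es-c-\lambda_{s+1}). \tag{4.4}$$
Every extended partition with exactly $s$ infinite entries arises in this way.

**Lemma 6.** *We have $B_s\cong M_s$. Under this isomorphism, $0:_{B_s}\mathfrak a=M_s[U_\sigma(\mathfrak a)]$ for every invariant ideal $\mathfrak a$.*

*Proof.* Put $\mathfrak b_u=\mathfrak a+T_{s+1,u}$. Suppose $\Lambda_\beta(\mathfrak b_u)\ne\emptyset$, where $\beta=(s',P')$. Then some $x(\lambda,P')$ has a finite entry in position $s+1$, so $|P'|\ge n-s$. It follows that $P'\preceq P_s$ and $s'\le s$. By (3.1), either $\beta=\sigma$ or $j(\beta)>h_s$.

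Thus $E^{h_s}(\mathfrak b_u)=E_\sigma(\mathfrak b_u)$. Taking $\mathfrak a=0$ gives $B_s=H_\sigma\cong M_s$. In general, (4.2) and (4.3) give
$$M_s[U_\sigma(\mathfrak a)]=\bigcup_u(0:_{B_s}\mathfrak b_u)=0:_{B_s}\mathfrak a.\qquad ∎$$

**Proof of Theorem A.** Let $\alpha=(s,P)$ correspond to $R$ under (2.2). Put $\mathfrak a=I[R]$ and $\mathfrak a'=I[R^-]$. Membership of a partition $y$ in either ideal depends only on $y_{s+1},\dots,y_n$.

(1) Let $w=x(\lambda,P_s)$. By (4.4), for $1\le i\le |P|$,
$$w^R_{n+1-i}=w_{n+1+s-p_i}+e(p_i-s-i)=e(p_i-i)-c-\lambda_{p_i}.$$
So $w^R=x(\lambda,P)$, and likewise $w^{R^-}=x(\lambda,P^-)$. Therefore $U_\sigma(\mathfrak a)=U_\alpha(I)$ and $U_\sigma(\mathfrak a')=U^-_\alpha(I)$. Propositions 4 and 5 and Lemma 6 now give (1).

(2) We first show that
$$\operatorname{Ann}(0:_{B_s}\mathfrak a)=\mathfrak a. \tag{4.5}$$
The left side is an invariant ideal $\mathfrak b\supseteq\mathfrak a$ with $0:_{B_s}\mathfrak b=0:_{B_s}\mathfrak a$. So $U_\sigma(\mathfrak b)=U_\sigma(\mathfrak a)$ by Lemma 6.

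Suppose $S_y\subseteq\mathfrak b$. Then $w=(\infty^s,y_{s+1},\dots,y_n)\in\mathfrak b$. Since $w$ has the form (4.4), it follows that $w\in\mathfrak a$. Membership in $\mathfrak a$ ignores the first $s$ rows, so $S_y\subseteq\mathfrak a$. This proves (4.5).

An element $g\in S$ kills $(0:_{B_s}\mathfrak a)/(0:_{B_s}\mathfrak a')$ exactly when $g\mathfrak a'$ kills $0:_{B_s}\mathfrak a$. By (4.5), this means $g\in\mathfrak a:\mathfrak a'$. Matlis duality preserves annihilators, so (2) follows.

(3) The summand has annihilator $\mathfrak a:\mathfrak a'$, so it vanishes exactly when $\mathfrak a=\mathfrak a'$. It embeds in $\operatorname{Hom}_S(\mathfrak a',B_s)$ by $v\mapsto(g\mapsto gv)$, so its only possible associated prime is $I_{s+1}$. If $s=0$, then $B_0=H^N_{\mathfrak m}(S)$, and the summand is the Matlis dual of $\mathfrak a'/\mathfrak a$. ∎

For an extended partition $x$, write $\gamma_i(x)=x_i+\dots+x_n$. By [DEP, AD],
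$$x\in I_r^{(t)}\iff\gamma_r(x)\ge t,\qquad\quad x\in I_r^t\iff\gamma_i(x)\ge(r+1-i)t\ \text{ for } 1\le i\le r. \tag{4.6}$$
These criteria pass from partitions to extended partitions on replacing $\infty$ by a large integer.

**Proof of Theorem B.** A highest weight vector of $S_{y+(u^{r-1})}$ is the product of highest weight vectors of $S_y$ and $S_{(u^{r-1})}$. The second factor is not in $I_r$. Since $I$ is $I_r$-primary, $y+(u^{r-1})\in I$ implies $y\in I$. Hence whether $x\in I$ depends only on $x_r,\dots,x_n$. Also, $I\supseteq T_{r,u}$ for some $u$.

Let $l=n-|R|$. The sequences $y^R$ and $y^{R^-}$ differ only in row $l+1$. There are three cases.

- If $l+1<r$, then $I[R]=I[R^-]$.
- If $l+1>r$, then $I[R]=I[R^-]=S$.
- If $l+1=r$, then $I[R^-]=S$ and $I[R]\supseteq T_{s+1,u}$.

Only the last case contributes. By (4.3), the summand is then $0:_{B_s}I[R]\cong E^{h_s}(I[R])$. This is a finitely generated submodule of $B_s$ with annihilator $I[R]$, so $I[R]$ is $I_{s+1}$-primary or equal to $S$. Local duality and Theorem A give the first two formulas.

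Now assume $b>0$ or $r<n$. By (3.1), among the labels with $|P|=n-r+1$, the unique one of largest degree is $(0,\{1,\dots,n-r,n\})$. It corresponds to $R=\{1,r+1,\dots,n\}$. Since $N=bn+d(\{1,\dots,n\})$,
$$N-j(R)=\sum_{q=1}^{r-1}(2eq+1)=(r-1)(er+1).$$
Theorem A(3) shows that the local cohomology in this degree is $S/I[R]$. Finally,
$$y^R=(\infty^{r-1},\ y_1+e(r-1),\ y_{r+1},\dots,y_n),$$
so (4.6) gives (1.3). ∎

## 5. Generators and socles

Let $\alpha=(s,P)$ and $l=n-|P|$. Call $\lambda\in\Lambda_s$ *reduced* for $\alpha$ if, for every $q\notin P$,
$$\lambda_q=\begin{cases}e(s-n)&\text{if } b>0\text{ and }q\le s,\\ \lambda_{q+1}&\text{otherwise.}\end{cases}$$
Equivalently, $\lambda$ is the smallest element of $\Lambda_s$ having its entries in the positions $P$.

**Theorem C.** *For every invariant ideal $I$,*
$$E^j(I)/\mathfrak mE^j(I)\cong\bigoplus_{j(\alpha)=j}\ \bigoplus_{\lambda\text{ minimal in }\Lambda_\alpha(I)}W_\lambda.$$
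*Dually, the socle of $H^{N-j}_{\mathfrak m}(S/I)$ has one irreducible summand for each such pair $(\alpha,\lambda)$. This summand has dimension $\dim W_\lambda$ and degree $-N-|\lambda|$. Moreover:*

1. *All socle degrees are greater than $-N$.*
2. *For $I=I_r^t$, only labels with $l<r$ contribute. The minimal weights are the reduced $\lambda$ for which $x=x(\lambda,P)$ satisfies*
$$\gamma_{l+1}(x)=(r-l)t-1,\qquad \gamma_i(x)\ge(r+1-i)t\quad(l+2\le i\le r).$$
3. *For $I=I_r^{(t)}$ the same description holds, using only the labels with $l=r-1$. The map $E^j(I_r^{(t)})\to E^j(I_r^t)$ is a split injection of $S$-modules.*

*Proof.* By Proposition 5 and (F1), $\mathfrak mE_\alpha(I)$ is the sum of the $W_\mu$ with $\mu$ not minimal in $\Lambda_\alpha(I)$. This gives the generators, and local duality gives the socle.

For $\lambda\in\Lambda_s$, membership in $\Lambda_\alpha(I)$ depends only on the entries in the positions $P$. So minimal weights are reduced. A reduced weight has $\lambda_1=e(s-n)<0$ or $\lambda_1=\lambda_{s+1}\le es-c<0$. Hence $|\lambda|<0$, which proves (1).

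By (4.6), $\Lambda_\alpha(I_r^t)$ is empty if $l\ge r$. If $l<r$, it is defined by
$$\gamma_{l+1}(x)\le(r-l)t-1,\qquad\gamma_i(x)\ge(r+1-i)t\quad(l+2\le i\le r).$$
Lowering $\lambda_n$ by one raises $x_{l+1}$ by one and changes no other entry of $x$. So a minimal weight gives equality in the first condition. Conversely, if equality holds, any smaller weight in $\Lambda_\alpha(I_r^t)$ agrees with $\lambda$ in the positions $P$. If $\lambda$ is also reduced, it is therefore minimal. This proves (2).

By (4.6) again, $\Lambda_\alpha(I_r^{(t)})$ equals $\Lambda_\alpha(I_r^t)$ if $l=r-1$, and is empty otherwise. Proposition 4 now gives (3). ∎

Zhang asked whether the socle degrees of $H^i_{\mathfrak m}(S/I^t)$ are bounded below by a linear function of $t$; see [LP, Question 1.1]. Li and Perlman proved this for $I=I_n$ with $b>0$. Part (1) proves it for every invariant ideal, with a bound independent of $t$ and $I$. The injectivity in (3), without the splitting, is due to [R2, P1].

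## 6. Quotients of invariant ideals

The method also determines the Ext modules of quotients such as $I_r^t/I_r^{t+1}$ and $I_r^{(t)}/I_r^t$.

**Theorem D.** *For invariant ideals $I\supseteq J$ and $j\ge1$, there is an isomorphism of $S$-modules*
$$\operatorname{Ext}^j_S(I/J,S)\cong\operatorname{coker}\bigl(E^j(I)\to E^j(J)\bigr)\oplus\ker\bigl(E^{j+1}(I)\to E^{j+1}(J)\bigr).$$

Both terms on the right are given explicitly by the naturality in Theorem A.

*Proof.* Let $\delta:\operatorname{Ext}^j_S(I/J,S)\to E^{j+1}(I)$ be the connecting map. It suffices to find an equivariant submodule that $\delta$ maps isomorphically onto $\operatorname{im}\delta$. By Proposition 4, $\operatorname{im}\delta$ is the direct sum of the $L_{\alpha,\lambda}(I)$ with $j(\alpha)=j+1$ and $\lambda\in U_\alpha(I)\cap U^-_\alpha(J)$.

Fix such a pair $(\alpha,\lambda)$, and put $K=K_{\alpha,\lambda}$ and $K^-=K^-_{\alpha,\lambda}$. Then $I\subseteq K$ and $J\subseteq K^-$, so there is a map $I/J\to K/K^-$. Put $G=\operatorname{Ext}^j_S(K/K^-,S)$.

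For $\mu$ near $\lambda$, Lemma 3 gives $E^j(K^-)_\mu=0$. So the connecting map embeds $G_\mu$ in $E^{j+1}(K)_\mu=E_\alpha(K)_\mu$, which is zero or irreducible. For $\mu=\lambda$ this embedding is onto, because $L_{\alpha,\lambda}(K^-)=0$.

Let $\widetilde L_{\alpha,\lambda}(I,J)$ be the image of $G_\lambda$ in $\operatorname{Ext}^j_S(I/J,S)$. By naturality, $\delta$ maps it onto $L_{\alpha,\lambda}(I)$. If $L_{\alpha,\lambda}(I)\neq0$, this map is bijective by irreducibility. If $L_{\alpha,\lambda}(I)=0$, then $I\subseteq K^-$, so $I/J\to K/K^-$ is zero and $\widetilde L_{\alpha,\lambda}(I,J)=0$. Thus $\delta$ maps
$$\widetilde L(I,J)=\sum_{\alpha,\lambda}\widetilde L_{\alpha,\lambda}(I,J)$$
isomorphically onto $\operatorname{im}\delta$. By construction, $\widetilde L(I,J)$ is functorial in the pair $(I,J)$.

It remains to prove stability under $S$. For $\mu$ near $\lambda$, the connecting map is injective on $G_\mu$, so $G_\mu\subseteq\widetilde L(K,K^-)$. Hence $S_{(1)}\cdot G_\lambda\subseteq\widetilde L(K,K^-)$. Mapping to $\operatorname{Ext}^j_S(I/J,S)$ gives $S_{(1)}\cdot\widetilde L_{\alpha,\lambda}(I,J)\subseteq\widetilde L(I,J)$. ∎
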